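\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate,booktabs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cyclotomic descent and Fermat equations of signature $(13,13,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billerey, Chen, Demb\'el\'e, Dieulefait and Freitas showed that
\[ x^{13}+y^{13}=3z^n, \qquad n\ge 2, \]
has only trivial primitive solutions, by settling the exponent $7$, the one prime exponent left open by earlier work. The known arguments for this exponent rest on the modular method and on machine computations with Hilbert modular forms. We replace them by a short classical argument in three steps: (1) a congruence modulo $49$; (2) a form of Kummer's lemma, deduced from Stickelberger's theorem; and (3) an infinite descent. Every calculation is done by hand, the largest being a table of fifteen residues modulo $7$.
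\end{abstract}

\maketitle

\section{Introduction}

In \cite{BCDF}, Billerey, Chen, Dieulefait and Freitas used the multi-Frey modular method to study the equation
\begin{equation}\label{E:n}
x^{13}+y^{13}=3z^n.
\end{equation}
Call a solution $(a,b,c)\in\Z^3$ \emph{primitive} if $\gcd(a,b,c)=1$, and \emph{non-trivial} if $abc\ne0$. Their result \cite[Theorem~2]{BCDF} states that \eqref{E:n} has no non-trivial primitive solution when $n$ is a prime other than $7$. This left the equation
\begin{equation}\label{E:7}
x^{13}+y^{13}=3z^7,
\end{equation}
which the same authors and Demb\'el\'e solved in \cite{BCDDF}.

The proof in \cite{BCDDF} applies modularity and level lowering to two Frey curves. For one curve, it needs a $181$-dimensional space of Hilbert newforms over a cubic field, and Serre's conjecture is used to discard four of these forms. For the other curve, a form over $\Q(\sqrt{13})$ is discarded either through the modularity of an explicit abelian surface or through the computation of a Hecke module modulo $7$. A third treatment of that form, by a unit sieve, contained an error. It was repaired in \cite{Revisit} with the help of a $2353$-dimensional space of newforms.

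In this paper we solve \eqref{E:7} without elliptic curves, modular forms or a computer. The only results used beyond basic algebraic number theory are unramified class field theory, Stickelberger's theorem, and the fact that $\Q(\zeta_7)$ and $\Q(\zeta_{13})$ have class number one.

The first step (Section~\ref{S:49}) shows that a solution satisfies $49\mid a+b$. It amounts to comparing four coefficients of a polynomial, and it leaves us in a situation like the second case of Fermat's Last Theorem.

The second step (Section~\ref{S:kummer}) is a criterion for recognizing seventh powers in two real subfields of $\Q(\zeta_{91})$.

The third step (Section~\ref{S:descent}) is the descent. Starting from $-a/b$, we repeatedly apply a rational function of degree $2$ and extract a seventh root. At each stage a certain finite set of primes gets smaller, which is absurd.

Together these steps give the following result.

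\begin{theorem}\label{T:7}
Every primitive solution of \eqref{E:7} is trivial.
\end{theorem}

The main theorem of \cite{BCDDF} follows.

\begin{theorem}\label{T:main}
Let $n\ge2$ be an integer. If $a,b,c\in\Z$ satisfy $a^{13}+b^{13}=3c^n$ and $\gcd(a,b,c)=1$, then $abc=0$.
\end{theorem}

\begin{proof}
Let $p$ be a prime factor of $n$. Then $(a,b,c^{n/p})$ is a primitive solution for the exponent $p$. It is trivial by \cite[Theorem~2]{BCDF} if $p\ne7$, and by Theorem~\ref{T:7} if $p=7$.
\end{proof}

The earlier theorem for $p\neq7$ is quoted here exactly as it is in \cite{BCDDF}. Its proof is modular and computer-assisted, and we do not simplify it. What we replace is the whole of the argument in \cite{BCDDF} for Theorem~\ref{T:main}, along with the results on Frey curves which that argument imports. The proof of Theorem~\ref{T:7} uses no result from \cite{BCDDF}, \cite{Revisit} or \cite{BCDF}.

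The tools are old. The descent, including its induction on the number of prime factors, is adapted from the work of Kummer and Vandiver on the second case of Fermat's Last Theorem; see \cite[Chapter~9]{Wash}. Kraus \cite{Kraus} treats the second case over number fields under a regularity hypothesis. The closest work in method is Mihăilescu's cyclotomic study \cite{Mih} of $x^p+y^p=z^q$ under class number hypotheses. The plan of proving a congruence modulo $q^2$ and then descending in $\Q(\zeta_{pq})$ should be credited to him. Best, Dahmen and Freitas \cite[\S4]{BDF} also exploit congruences modulo the square of the exponent, in a computer sieve for $x^{13}+y^{13}=z^n$.

In our case the natural regularity hypothesis is false, since $7$ divides the class number of $\Q(\zeta_{91})$. The new point is that the descent can be routed through subfields which miss the irregular character, and in which the primes above $3$ and $13$ do no harm. For this we use the symmetry $\zeta_{13}\mapsto\zeta_{13}^5$, which also underlies the curves over the cubic subfield of $\Q(\zeta_{13})$ in \cite[\S7.2]{BCDF} and \cite[\S2]{BDF}.

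\subsection*{Notation}
Let $\zeta$ and $\xi$ be roots of unity of orders $13$ and $7$ respectively, and let $L=\Q(\zeta,\xi)$. For a prime $\fq$ of $L$, we write $v_\fq$ for the normalized valuation. As $7$ is a primitive root modulo $13$, it is inert in $\Q(\zeta)$. Thus $\fp=(1-\xi)$ is the only prime of $L$ above $7$, and $v_\fp(7)=6$. Let $K_3$ be the cubic subfield of $\Q(\zeta)$. We use the totally real fields
\[
K=\Q(\zeta+\zeta^{-1}),\qquad R=K_3(\xi+\xi^{-1}),\qquad E=K(\xi+\xi^{-1}),
\]
of degrees $6$, $9$ and $18$. The last contains the other two.

\section{Reduction to the case $49\mid a+b$}\label{S:49}

In this section, $(a,b,c)$ is a non-trivial primitive solution of \eqref{E:7}. A prime dividing $a$ and $b$ would divide $c$, so $\gcd(a,b)=1$. Reducing \eqref{E:7} modulo $3$ gives $3\mid a+b$.

Put $\delta=1$ if $13\mid a+b$, and $\delta=0$ otherwise. Then $a+\zeta b=(a+b)-(1-\zeta)b$ has valuation $\delta$ at the prime $(1-\zeta)$ of $\Z[\zeta]$. Away from this prime, the factors of
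\[ \prod_{i=0}^{12}(a+\zeta^ib)=3c^7 \]
are pairwise coprime. In particular $a+\zeta b$ is prime to $3$. Hence there is an ideal $\fa$ of $\Z[\zeta]$ with
\begin{equation}\label{E:factor}
(a+\zeta b)=(1-\zeta)^\delta\fa^7,\qquad a^{12}-a^{11}b+\dots+b^{12}=13^\delta\Norm(\fa)^7,
\end{equation}
the second equality being the norm of the first.

\begin{proposition}\label{P:49}
We have $49\mid a+b$.
\end{proposition}

\begin{proof}
By symmetry we may assume $7\nmid a$. Put $t=b/a$ and $\alpha=1+t\zeta$. Congruences below are taken in $\Z_{(7)}[\zeta]$, and a bar denotes complex conjugation.

The ideal $\fa$ is principal, since $\Q(\zeta)$ has class number one \cite[Theorem~11.1]{Wash}. If $\epsilon$ is a unit of $\Z[\zeta]$, or if $\epsilon=1-\zeta$, then $\epsilon/\bar\epsilon$ is a root of unity. Its order divides $26$, so it is a seventh power. Therefore \eqref{E:factor} gives $\alpha=\bar\alpha\beta^7$ for some $\beta\in\Q(\zeta)$. As $7$ is inert, $\beta$ is a unit at $7$.

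Let $\varphi$ be the automorphism $\zeta\mapsto\zeta^7$. From $\beta^7\equiv\varphi(\beta)\pmod 7$ we get $\beta^{49}\equiv\varphi(\beta)^7\pmod{49}$. Multiplying by $\bar\alpha^7\varphi(\bar\alpha)$ yields
\[ \alpha^7\varphi(\bar\alpha)\equiv\bar\alpha^7\varphi(\alpha)\pmod{49}. \]
In other words, the element
\[
(1+t\zeta)^7(1+t\zeta^6)=\sum_{i=0}^{13}p_i\zeta^i,\qquad p_i=\binom7it^i+\binom7{i-6}t^{i-5},
\]
is congruent to its complex conjugate modulo $49$. Since $\zeta,\dots,\zeta^{12}$ is an integral basis, we have $p_i\equiv p_{13-i}\pmod{49}$ for $1\le i\le12$. The cases $i=3$ and $i=6$ read
\[
35t^3\equiv35t^5\pmod{49},\qquad 7t^6+t\equiv t^7+7t^2\pmod{49}.
\]
By the first, $t\equiv e\pmod7$ for some $e\in\{0,1,-1\}$. The second then gives $t\equiv t^7\equiv e\pmod{49}$.

It remains to exclude $e\in\{0,1\}$. In these cases \eqref{E:7} and \eqref{E:factor} become
\begin{equation}\label{E:two}
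2^ea^{13}\equiv3c^7\pmod{49},\qquad a^{12}\equiv13^\delta\Norm(\fa)^7\pmod{49}.
\end{equation}
The Fermat quotient $Q(u)=(u^6-1)/7$ defines a homomorphism $(\Z/49\Z)^\times\to\Z/7\Z$, with $Q(2)=Q(13)=2$ and $Q(3)=6$. Applying it to \eqref{E:two}, we find $2e-Q(a)=6$ and $-2Q(a)=2\delta$. Thus
\begin{equation}\label{E:six}
2e+\delta\equiv6\pmod7,
\end{equation}
which is impossible because $0\le2e+\delta\le3$.
\end{proof}

\section{A seventh power criterion for two real fields}\label{S:kummer}

In this section, we prove a version of Kummer's lemma for $K$ and for $R$. We identify $G=\Gal(L/\Q)$ with $(\Z/91\Z)^\times$, writing $\sigma_m$ for the automorphism which raises $\zeta$ and $\xi$ to the $m$th power. Put
\[ \theta=\frac1{91}\sum_{\substack{0<m<91\\ \gcd(m,91)=1}}m\,\sigma_m^{-1}. \]
Stickelberger's theorem \cite[Lemma~6.9 and Theorem~6.10]{Wash} states that, for every integer $d$ prime to $91$, the element $(d-\sigma_d)\theta$ lies in $\Z[G]$ and annihilates the class group $\Cl(L)$.

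All characters below take values in the group of sixth roots of unity in $\Z_7$, and are extended by zero when viewed as Dirichlet characters. Let $\omega$ be the character modulo $7$ with $\omega(m)\equiv m\pmod7$. For a non-trivial even character $\chi$ modulo $13$ and $k\in\{1,3,5\}$, consider the generalized Bernoulli number
\[ B(\chi,k)=\frac1{91}\sum_{0<m<91}m\,\chi(m)\,\omega(m)^k. \]

\begin{lemma}\label{L:bernoulli}
If $k=5$, or if $\chi$ has order $3$, then $B(\chi,k)\in\Z_7^\times$.
\end{lemma}

\begin{proof}
Let $g(i)=\sum_{j=0}^{12}j\chi(i+j)$. This function has period $13$. Since $\chi$ sums to zero over a period, it satisfies $g(i+1)-g(i)=13\chi(i)$.

Write $m=s+7j$ with $1\le s\le6$ and $0\le j\le12$, so that $\chi(m)=\chi(7)\chi(2s+j)$. Summing over $j$ and then pairing $s$ with $7-s$, we get
\begin{align*}
B(\chi,k)&=\frac{\chi(7)}{13}\sum_{s=1}^6\omega(s)^kg(2s)
=\frac{\chi(7)}{13}\sum_{s=1}^3\omega(s)^k\bigl(g(2s)-g(1-2s)\bigr)\\
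&=2\chi(7)\sum_{s=1}^3\omega(s)^k\sum_{i=1}^{2s-1}\chi(i).
\end{align*}
Put $w=\chi(2)$. As $2$ is a primitive root modulo $13$, we have $w\not\equiv1\pmod7$. Also $\chi(3)=w^4$ and $\chi(1)+\dots+\chi(5)=-\chi(6)=-w^5$. Hence
\begin{equation}\label{E:B}
\frac{B(\chi,k)}{2\chi(7)}\equiv1+2^k(1+w+w^4)-3^kw^5\pmod7.
\end{equation}
The right-hand side takes the following values modulo $7$.
\[
\begin{array}{cccccc}
\toprule
 & w\equiv2 & w\equiv3 & w\equiv4 & w\equiv5 & w\equiv6\\
\midrule
k=1 & 6&2&6&1&6\\
k=3 & 3&0&5&5&1\\
k=5 & 1&1&6&4&3\\
\bottomrule
\end{array}
\]
The only zero has $k=3$ and $w\equiv3$, in which case $\chi$ has order $6$.
\end{proof}

\begin{proposition}\label{P:kummer}
Let $F=K$ or $F=R$, and let $\rho\in F^\times$. Suppose that $v_\fp(\rho-1)\ge8$ and that $7\mid v_\fq(\rho)$ for every prime $\fq$ of $L$. Then $\rho$ is a seventh power in $F$.
\end{proposition}

\begin{proof}
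Let $V\subset F^\times/F^{\times7}$ be the group of classes $u$ for which $L(u^{1/7})/L$ is everywhere unramified. The first hypothesis makes $\rho$ a seventh power in $L_\fp$, with root $\exp(\frac17\log\rho)$. The second shows that $L(\rho^{1/7})/L$ is unramified away from $\fp$. So the class of $\rho$ lies in $V$, and it suffices to prove that $V$ is trivial.

Suppose not. The abelian group $\Gal(F/\Q)$ has exponent dividing $6$ and acts on the $\F_7$-vector space $V$. So there is a non-trivial $u\in V$ on which it acts through a character $\psi$. As $7\nmid[L:F]$, the extension $L(u^{1/7})/L$ has degree $7$. The field $L(u^{1/7})$ is Galois over $\Q$, and the Kummer pairing shows that $G$ acts on $\Gal(L(u^{1/7})/L)$ through $\omega\psi^{-1}$. By class field theory, $\Cl(L)$ has a quotient $C$ of order $7$ on which $G$ acts through $\omega\psi^{-1}$.

Write $\psi\omega^{-1}=\chi\omega^k$, where $\chi$ is an even character modulo $13$ and $k\in\{1,3,5\}$. If $F=K$ then $k=5$, and if $F=R$ then $\chi^3=1$.

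Assume first that $\chi=1$. The sum of the elements of $\Gal(L/\Q(\xi))$ annihilates $\Cl(L)$, because $\Q(\xi)$ has class number one \cite[Theorem~11.1]{Wash}. But this sum acts on $C$ as multiplication by $12$, a contradiction.

Assume now that $\chi\ne1$. Since $15\equiv1\pmod7$ and $15\equiv2\pmod{13}$, the element $(15-\sigma_{15})\theta$ acts on $C$ as multiplication by
\[ \bigl(15-\chi(2)^{-1}\bigr)B(\chi,k). \]
The first factor is a $7$-adic unit because $\chi(2)\not\equiv1\pmod7$, and the second is one by Lemma~\ref{L:bernoulli}. This contradicts Stickelberger's theorem.
\end{proof}

\begin{remark}
By the analytic class number formula, the zero in the table makes $\#\Cl(L)$ divisible by $7$. It prevents us from applying the above proof to $E$. This is the reason for condition (a) in the next section.
\end{remark}

\section{An infinite descent argument}\label{S:descent}

In this section, we prove Theorem~\ref{T:7}. We use two rational functions of the same shape: $T_{13}$ starts the descent and $T_7$ continues it.

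Let $r\in\{7,13\}$. Put $(\eta_1,\eta_2)=(\xi,\xi^2)$ if $r=7$, and $(\eta_1,\eta_2)=(\zeta,\zeta^5)$ if $r=13$. Let $\lambda_i=(1-\eta_i)(1-\eta_i^{-1})=2-\eta_i-\eta_i^{-1}$, and define
\begin{equation}\label{E:T}
T_r(X)=\frac{\lambda_2}{\lambda_1}\cdot\frac{(X-\eta_1)(X-\eta_1^{-1})}{(X-\eta_2)(X-\eta_2^{-1})}
=\frac{\lambda_2}{\lambda_1}\cdot\frac{X+X^{-1}-2+\lambda_1}{X+X^{-1}-2+\lambda_2}.
\end{equation}
Then
\begin{equation}\label{E:T-1}
T_r(X)-1=\frac{\lambda_2-\lambda_1}{\lambda_1}\cdot\frac{(X-1)^2}{(X-\eta_2)(X-\eta_2^{-1})}.
\end{equation}
The constants in front of \eqref{E:T} and \eqref{E:T-1} are units. Indeed,
\[ \lambda_2-\lambda_1=\eta_1^{-1}(1-\eta_1\eta_2)(1-\eta_1\eta_2^{-1}), \]
and the numbers $1-\eta$, for $\eta$ of order $r$, all generate the same ideal.

\begin{lemma}\label{L:val}
Let $\gamma\in E\setminus\{0,1\}$ and $\rho=T_r(\gamma)$. Then $\rho\in E\setminus\{0,1\}$. Let $\fq\nmid r$ be a prime of $L$, and put $m=v_\fq(\gamma^r-1)$. Exactly one of the following holds:
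\begin{enumerate}[\rm(i)]
\item $\gamma\equiv1\pmod\fq$; then $m>0$, $v_\fq(\rho)=0$ and $v_\fq(\rho-1)=2m$.
\item $\gamma$ is congruent modulo $\fq$ to a root of unity of order $r$; then $m>0$, $v_\fq(\rho)\in\{0,\pm m\}$ and $v_\fq(\rho-1)\in\{0,-m\}$.
\item $m\le0$; then $v_\fq(\rho)=v_\fq(\rho-1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{E:T} and \eqref{E:T-1}, as $\gamma$ is real. Now consider the $r$ factors $\gamma-\eta$ of $\gamma^r-1$. If $m\le0$, they all have the same valuation, namely $\min(0,v_\fq(\gamma))$. If $m>0$, one of them has valuation $m$ and the others have valuation $0$, because the $r$th roots of unity are distinct modulo $\fq$. The result can now be read off from \eqref{E:T} and \eqref{E:T-1}.
\end{proof}

We say that $\gamma\in E\setminus\{0,1\}$ is \emph{admissible} if
\begin{enumerate}[\rm(a)]
\item $\gamma+\gamma^{-1}\in R$;
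\item $v_\fp(\gamma^7-1)\ge14$;
\item $7\mid v_\fq(\gamma^7-1)$ for every prime $\fq\nmid3\cdot7\cdot13$ of $L$.
\end{enumerate}

\begin{proposition}\label{P:descent}
There is no admissible element.
\end{proposition}

\begin{proof}
For admissible $\gamma$, let $S(\gamma)$ be the finite set of primes $\fq\ne\fp$ of $L$ with $v_\fq(\gamma^7-1)>0$. Suppose that an admissible $\gamma$ exists, and choose one with $\#S(\gamma)$ minimal. Put $\rho=T_7(\gamma)$. By (a) and \eqref{E:T}, we have $\rho\in R$. We first show that $\rho$ has an admissible seventh root.

By (b), we have $\gamma\equiv1\pmod\fp$. The ramification index of $7$ is $3$ in $E$ and $6$ in $L$, so $v_\fp(\gamma-1)$ is even, hence at least $2$. Thus $v_\fp(\gamma-\xi^j)=1$ for $1\le j\le6$. Using (b) again and then \eqref{E:T-1}, we obtain
\begin{equation}\label{E:atp}
v_\fp(\gamma-1)\ge8,\qquad v_\fp(\rho-1)=2v_\fp(\gamma-1)-2\ge14.
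\end{equation}

Since $3^3\equiv1\pmod{13}$ and $3^3\equiv-1\pmod7$, the residue fields of $E$ above $3$ are contained in $\F_{27}$. The prime $13\equiv-1\pmod7$ splits completely in $\Q(\xi+\xi^{-1})$ and is totally ramified in $K$, so the residue fields of $E$ above $13$ are $\F_{13}$. None of these fields has an element of multiplicative order $7$. Hence case (ii) of Lemma~\ref{L:val} does not occur at primes above $3$ or $13$.

It now follows from Lemma~\ref{L:val}, (c) and \eqref{E:atp} that $7\mid v_\fq(\rho)$ for all $\fq$, and that $7\mid v_\fq(\rho-1)$ for all $\fq\nmid3\cdot7\cdot13$. By Proposition~\ref{P:kummer}, we have $\rho=\gamma_1^7$ with $\gamma_1\in R$, and $\gamma_1$ is admissible.

By Lemma~\ref{L:val}, the set $S(\gamma)$ consists of the primes in cases (i) and (ii), while $S(\gamma_1)$ consists of the primes in case (i). By minimality, case (ii) never occurs. Therefore $\gamma-\xi$ and $\gamma-\xi^{-1}$ have the same valuation at every prime $\fq\ne\fp$. They also do at $\fp$, so
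\[ u=\frac{\gamma-\xi}{1-\xi\gamma}=-\xi^{-1}\,\frac{\gamma-\xi}{\gamma-\xi^{-1}} \]
is a unit. As $\gamma$ is totally real, every conjugate of $u$ has absolute value $1$. By Kronecker's theorem, $u$ is a root of unity. On the other hand,
\[ u-1=\frac{(1+\xi)(\gamma-1)}{1-\xi\gamma} \]
is non-zero, and $v_\fp(u-1)\ge7$ by \eqref{E:atp}. This is a contradiction, because a root of unity $u\ne1$ in $L$ has order dividing $182$, and so satisfies $v_\fp(u-1)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:7}]
Suppose that \eqref{E:7} has a non-trivial primitive solution $(a,b,c)$. Put $\gamma=-a/b\in\Q\setminus\{0,1\}$ and $\rho=T_{13}(\gamma)\in K$. We will show that $\rho$ has an admissible seventh root.

Let $\tau$ be the automorphism of $K$ induced by $\zeta\mapsto\zeta^5$. Since $5^2\equiv-1\pmod{13}$, it generates $\Gal(K/K_3)$ and exchanges $\lambda_1$ and $\lambda_2$. Hence $\tau(\rho)=\rho^{-1}$. As $K$ has a single prime above $13$, it follows that $v_\fq(\rho)=0$ for $\fq\mid13$.

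At the other primes we apply Lemma~\ref{L:val} with $r=13$. In cases (i) and (ii) we have $\fq\nmid b$, so $m=v_\fq(a^{13}+b^{13})=v_\fq(3c^7)$. Thus $v_\fq(\rho)$ and $v_\fq(\rho-1)$ are multiples of $7$ for all $\fq\nmid3\cdot13$. Since $3\mid a+b$, the primes $\fq\mid3$ are in case (i), and there $v_\fq(\rho)=0$. By Proposition~\ref{P:49}, the prime $\fp$ is in case (i) with $m\ge12$, so $v_\fp(\rho-1)\ge24$.

Proposition~\ref{P:kummer} now gives $\rho=\gamma_1^7$ with $\gamma_1\in K\setminus\{0,1\}$, and $\gamma_1$ satisfies (b) and (c). Finally, $\gamma_1\tau(\gamma_1)$ is a real seventh root of $\rho\,\tau(\rho)=1$. So $\tau(\gamma_1)=\gamma_1^{-1}$, and $\gamma_1+\gamma_1^{-1}\in K_3\subset R$. Therefore $\gamma_1$ is admissible, contradicting Proposition~\ref{P:descent}.
\end{proof}

\section{A remark on the equation $x^{13}+y^{13}=3^jz^7$}

We end by noting that the exact power of $3$ in \eqref{E:7} mattered only in \eqref{E:six}.

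\begin{corollary}
Let $0\le j\le3$, and suppose that $(a,b,c)$ is a non-trivial primitive solution of $x^{13}+y^{13}=3^jz^7$. Then $j=0$, $49\mid ab$ and $13\nmid c$.
\end{corollary}

\begin{proof}
We still have $\gcd(a,b)=1$, and $3\mid a+b$ if $j>0$. If $j=0$, the primes above $3$ need no separate treatment in \eqref{E:factor} or in the proof of Theorem~\ref{T:7}. That proof therefore rules out $49\mid a+b$. So $e\in\{0,1\}$ in the proof of Proposition~\ref{P:49}, and \eqref{E:six} becomes $2e+\delta+j\equiv0\pmod7$. This forces $e=\delta=j=0$.
\end{proof}

For $j=0$, the conclusion $13\nmid c$ is the case $n=7$ of \cite[Theorem~1.2]{BDF}, which is proved there by the modular method.

\end{document}
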